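\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title[Smooth rigidity by finite differences]
{Smooth rigidity of hyperbolic toral automorphisms by finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalinin, Sadovskaya, and Wang proved that a weakly differentiable conjugacy between a weakly irreducible hyperbolic toral automorphism and its $C^\infty$ perturbation is $C^\infty$. We give a short elementary proof. H\"older continuity of the derivative follows from recurrence and linear algebra. Higher regularity follows from a linear equation for finite differences of the inverse conjugacy. Irreducibility is used only through the density of two linear foliations.
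\end{abstract}

\maketitle

\section{Introduction and rigidity results}

A matrix $A\in GL(N,\Z)$ with no eigenvalue of modulus one defines a \emph{hyperbolic automorphism} of $\T^N=\R^N/\Z^N$. By structural stability \cite{An}, for each diffeomorphism $f$ in a $C^1$ neighborhood of $A$ there is a homeomorphism $H$ such that
\begin{equation}\label{conj}
H\circ f=A\circ H .
\end{equation}
Such a \emph{conjugacy} is typically only H\"older continuous. The bootstrap problem asks whether a conjugacy with one derivative must be as smooth as $f$.

The answer is positive on $\T^2$, while in dimensions four and higher there are counterexamples with reducible $A$ \cite{L92}. Gogolev conjectured a positive answer for irreducible $A$ \cite{G08} and obtained it for automorphisms of $\T^3$ with real spectrum \cite{G17}. In arbitrary dimension the problem was solved by Kalinin, Sadovskaya, and Wang. In \cite{KSW23} they showed that a Sobolev conjugacy is $C^{1+\text{H\"older}}$, and then reached $C^\infty$ by a KAM scheme, for $f$ close to $A$ in a high norm. In \cite{KSW24} they replaced the KAM scheme by an argument with distributions along foliations, which needs no closeness. A shorter bootstrap for pinched symplectic systems appears in \cite{GRH}.

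The purpose of this paper is to give simple proofs of both stages. The first stage applies to every hyperbolic automorphism. Below, $W^{1,q}$ is the Sobolev class of maps whose first weak derivatives lie in $L^q$.

\begin{theorem}\label{low}
Let $A$ be a hyperbolic automorphism of $\T^N$. There is $\beta_0\in(0,1]$ such that for each $0<\beta<\beta_0$ there are $\delta,K>0$ with the following property. Let $f$ be a $C^{1+\beta}$ diffeomorphism with $\|f-A\|_{C^1}<\delta$, and suppose that some conjugacy or its inverse belongs to $W^{1,N}$. Then every conjugacy is a $C^{1+\beta}$ diffeomorphism.

If in addition $\|f-A\|_{C^{1+\beta}}\le1$, then the conjugacy close to the identity satisfies
\begin{equation}\label{normest}
\|H-I\|_{C^{1+\beta}}\le K\|f-A\|_{C^{1+\beta}}.
\end{equation}
\end{theorem}

Let $\rho_1<\dots<\rho_L$ be the moduli of the eigenvalues of $A$, and let
$\R^N=E^1\oplus\dots\oplus E^L$ be the corresponding splitting into sums of generalized eigenspaces. Following \cite{KSW23}, we call $A$ \emph{weakly irreducible} if none of the subspaces $\hat E^i=\bigoplus_{j\ne i}E^j$ contains a nonzero integer vector. By Lemma \ref{dense} below, this implies that
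\begin{equation}\label{D}
\text{each of $E^1$ and $E^L$ has dense image in $\T^N$.}
\end{equation}
Condition \eqref{D} is equivalent to the \emph{very weak irreducibility} of \cite{KSW24}. The main theorem is the following.

\begin{theorem}\label{main}
Let $A$ be a hyperbolic automorphism of $\T^N$ which is weakly irreducible or, more generally, satisfies \eqref{D}. Let $f$ be a $C^\infty$ diffeomorphism sufficiently $C^1$ close to $A$. If some conjugacy between $f$ and $A$, or its inverse, belongs to $W^{1,q}$ with $q\ge N$, then every conjugacy is a $C^\infty$ diffeomorphism.
\end{theorem}

The neighborhood depends only on $A$. Theorem \ref{main} contains \cite[Theorem 1.3]{KSW23}, which assumes weak irreducibility, $q>N$, and $C^\ell$ closeness for a large $\ell$. Apart from the endpoint $q=N$, its statement is that of \cite[Corollary 1.2]{KSW24}; our contribution is the proof. The global result \cite[Theorem 1.1]{KSW24} follows at once.

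\begin{corollary}\label{global}
Let $A$ be a hyperbolic automorphism satisfying \eqref{D} and let $f$ be any $C^\infty$ diffeomorphism of $\T^N$. Then every $C^1$ diffeomorphism $H$ satisfying \eqref{conj} is $C^\infty$.
\end{corollary}

Let us describe the method and compare it with the earlier ones. As in \cite{KSW23}, the first stage treats the derivative of the conjugacy as a measurable conjugacy between cocycles. The argument there uses the Morse--Sard property of Sobolev maps, Ledrappier's theorem on the entropy formula, and the structure theory of cocycles with one exponent. Here the degree formula shows that the derivative is invertible. Jordan blocks are then handled by a single observation: a linear map with all eigenvalues on the unit circle cannot bring a nonzero vector arbitrarily close to zero.

For the second stage, \cite{KSW24} proceeds by induction over the subspaces $E^i$. It uses global foliation charts, exponential mixing, fractional Sobolev spaces, a Diophantine estimate, and a regularity theorem for transverse foliations. None of these is needed here. We put $G=H^{-1}$ and consider the normalized finite difference
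$$
W(x,v)=DG(x)^{-1}\Delta_v^mG(x),\qquad v\in E^j .
$$
If $G$ is $C^r$ along $E^j$, then $W(Ax,Av)=AW(x,v)+O(|v|^{r+1})$. Summing a geometric series, forward or backward in time, improves the bound on each component of $W$, up to a limit term. This term is continuous, is invariant under a dense group of translations, and has zero mean. Hence it vanishes, and $G$ gains a fixed amount of regularity.

Several ingredients have antecedents. Balancing the twist by a derivative in a suitable direction comes from \cite{KSW23}. Backward iteration and the role of the fastest direction come from \cite{KSW24}; see also \cite{Wa}. Multiplying by $DG^{-1}$ to obtain constant coefficients is a standard device in KAM theory. Lemma \ref{lin}(i) is an elementary analog of Bony's paralinearization \cite{B}, with $W$ in the role of Alinhac's good unknown \cite{Al}. Those tools were applied to conjugacy problems in \cite{AS}.

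Besides textbook analysis and ergodic theory, we use the description of H\"older classes by finite differences and two classical theorems of Walters and Anosov. They are stated in Section \ref{facts}. No result of \cite{KSW23,KSW24} is used.

Section \ref{cocycles} states the result on cocycles, and Section \ref{facts} fixes notation. The cocycle result is proved in Section \ref{proofcoc} and Theorem \ref{low} in Section \ref{prooflow}. Sections \ref{linearized} and \ref{proofmain} contain the bootstrap to $C^\infty$ and can be read directly after Section \ref{facts}.

\section{A result on measurable conjugacy between linear cocycles}\label{cocycles}

Let $\mu$ be the Lebesgue measure on $\T^N$. A map $B:\T^N\to GL(N,\R)$ generates a linear cocycle over $A$, with iterates $B^n_x=B(A^{n-1}x)\cdots B(x)$. A \emph{measurable conjugacy} between $B$ and the constant cocycle $A$ is a measurable map $\cC:\T^N\to GL(N,\R)$ such that
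\begin{equation}\label{coc}
\cC(Ax)\,A=B(x)\,\cC(x)\qquad\text{for $\mu$-a.e. }x .
\end{equation}
The study of regularity of such maps began with Liv\v sic \cite{Li}. For general matrix cocycles a measurable conjugacy need not be continuous \cite{PW}; positive results include \cite{S15,KSW23,DW}. We need only the following version of \cite[Theorem 2.2]{KSW23}, for which we give a direct proof.

\begin{theorem}\label{cocthm}
Let $A$ be a hyperbolic automorphism of $\T^N$. There is $\beta_0\in(0,1]$ such that for each $0<\beta<\beta_0$ there is $\delta>0$ with the following property. If $B$ is $\beta$-H\"older and $\|B-A\|_{C^0}<\delta$, then every measurable conjugacy $\cC$ agrees almost everywhere with a $\beta$-H\"older map $\T^N\to GL(N,\R)$. This map satisfies
\begin{equation}\label{cocest}
\|\cC(y)\,\cC(x)^{-1}-I\|\le K_M\,\|B-A\|_{C^\beta}\;d(x,y)^\beta ,
\end{equation}
where $K_M$ depends only on $A$, $\beta$, and an upper bound $M$ for $\|B-A\|_{C^\beta}$.
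\end{theorem}

\section{Notations and basic facts}\label{facts}

\subsection{Invariant subspaces and norms}
The letter $K$ stands for constants, and $p(n)$ for expressions of the form $K(|n|+1)^K$. Both may change from line to line. The restrictions $A_i=A|_{E^i}$ satisfy
\begin{equation}\label{jordan}
\|A_i^n\|\le p(n)\,\rho_i^n,\qquad n\in\Z .
\end{equation}
Let $E^s$ and $E^u$ be the stable and unstable subspaces of $A$. We fix $\lambda>1$ and norms on them such that $|Av|\le\lambda^{-1}|v|$ on $E^s$ and $|A^{-1}v|\le\lambda^{-1}|v|$ on $E^u$. We equip $\R^N$ with the norm $|v^s+v^u|=\max(|v^s|,|v^u|)$ and $\T^N$ with the induced distance $d$. We put $\Lambda=\max(\|A\|,\|A^{-1}\|)$.

\subsection{H\"older classes and finite differences}
We write $[\phi]_\beta$ for the $\beta$-H\"older seminorm. For non-integer $r>0$, the space $C^r$ consists of functions whose derivatives of orders $0,\dots,\lfloor r\rfloor$ are bounded, the last being H\"older with exponent $r-\lfloor r\rfloor$. Let $\Delta_v\phi(x)=\phi(x+v)-\phi(x)$.

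We use the following classical fact \cite[Sections 2.5.7 and 2.5.12]{T}. If $r>0$ is not an integer and $m>r$ is an integer, then for bounded continuous functions $\phi$ on $\R$
\begin{equation}\label{zyg}
\|\phi\|_{C^r}\ \asymp\ \|\phi\|_{C^0}+\sup_{t\ne0}\,|t|^{-r}\|\Delta_t^m\phi\|_{C^0}.
\end{equation}
That is, either side is finite if the other is, and they are comparable with constants depending only on $r$ and $m$.

\subsection{Weak irreducibility}

\begin{lemma}\label{dense}
If $A$ is weakly irreducible, then each $E^i$ has dense image in $\T^N$.
\end{lemma}

\begin{proof}
The closure of the image is a subtorus, corresponding to a rational $A$-invariant subspace $V\supset E^i$. Suppose that $V\ne\R^N$, and let $\chi\in\Q[t]$ be the characteristic polynomial of $A$ on $\R^N/V$. Its roots are eigenvalues of $A$ of moduli other than $\rho_i$. Hence $\ker\chi(A)$ is a nonzero rational subspace of $\hat E^i$, a contradiction.
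\end{proof}

\subsection{Conjugacies}
We use two classical theorems.
\begin{itemize}
\item (Walters \cite{W}.) A homeomorphism of $\T^N$ commuting with a hyperbolic automorphism is affine. Thus it suffices to prove smoothness of one conjugacy.
\item (Anosov \cite{An}; see also \cite[Chapter III]{M}.) If a $C^{1+\text{H\"older}}$ Anosov diffeomorphism of a compact connected manifold preserves a measure with positive continuous density, then this measure is ergodic.
\end{itemize}
The second is applied to $f$ only when the Sobolev assumption is placed on $H$ rather than on $H^{-1}$.

Throughout, $G=H^{-1}$. We use the same letter for a lift to $\R^N$, which is the sum of a linear map and a periodic map $g$. The map $F=G\circ A\circ G^{-1}$ of $\R^N$ is a lift of $f$, and
\begin{equation}\label{lift}
G\circ A=F\circ G .
\end{equation}
We recall why $G$ is H\"older with a uniform exponent. Let $\omega(t)=\sup_{|x-y|\le t}|G(x)-G(y)|$.

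\begin{lemma}\label{holder}
There is $\gamma=\gamma(A)\in(0,1)$ such that for $f$ sufficiently $C^1$ close to $A$ we have $\omega(t)\le\sqrt\lambda\,\omega(1)\,t^\gamma$ for $0<t\le1$.
\end{lemma}

\begin{proof}
We have $\max_\pm|A^{\pm1}v|\ge\lambda|v|$ for all $v$, and the maps $F^{\pm1}-A^{\pm1}$ have small Lipschitz constants. Hence $\max_\pm|F^{\pm1}y-F^{\pm1}z|\ge\sqrt\lambda\,|y-z|$ for all $y,z\in\R^N$. By \eqref{lift}, this gives $\sqrt\lambda\,\omega(t)\le\omega(\Lambda t)$. Iterating, we obtain the claim with $\Lambda^\gamma=\sqrt\lambda$.
\end{proof}

\section{Proof of Theorem \ref{cocthm}}\label{proofcoc}

Take $\beta_0\in(0,1]$ with $\Lambda^{\beta_0}\le\rho_{i+1}/\rho_i$ for all $i$. Given $0<\beta<\beta_0$, choose $\epsilon>0$ so that $e^{2\epsilon}<\lambda^\beta$. Since $\lambda\le\Lambda$, we also have $e^{2\epsilon}<\rho_{i+1}/\rho_i$. In this section the norms of matrix functions refer to an inner product in which the $E^i$ are orthogonal and $\|A_i^{\pm1}\|<\rho_i^{\pm1}e^{\epsilon}$. The blocks of a matrix $X$ are denoted by $X_{ij}:E^j\to E^i$. Constants $K$ depend only on $A$ and $\beta$.

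\subsection{Reduction to block diagonal form}
This step is the familiar persistence of a dominated splitting \cite{HPS}; we include a proof. Write $B=A(I+b)$ and let $S\phi=A^{-1}(\phi\circ A)A$, so that \eqref{coc} reads $S\cC=(I+b)\,\cC$. On $\beta$-H\"older matrix functions we use the submultiplicative norm
$$
\|\phi\|_*=\|\phi\|_{C^0}+(\delta/M)\,[\phi]_\beta ,
$$
for which $\|b\|_*\le K\delta$. By \eqref{jordan},
$$
\|S^n\phi_{ij}\|_*\le p(n)\,(\rho_j/\rho_i)^n\Lambda^{\beta|n|}\,\|\phi_{ij}\|_*,\qquad n\in\Z .
$$
Therefore $S-1$ is invertible on each off-diagonal block. The inverse is $-\sum_{n\ge0}S^n$ for $i>j$ and $\sum_{n\ge1}S^{-n}$ for $i<j$.

We look for $Y$ with zero diagonal blocks and for block diagonal $Z$ such that $(I+b)(I+Y)=(I+SY)(I+Z)$, that is,
$$
(S-1)Y+Z=b+bY-(SY)Z .
$$
The left side is an invertible linear operator in $(Y,Z)$, whose inverse has norm at most some $K_0=K_0(A,\beta)$. On the ball $\|Y\|_*+\|Z\|_*\le2K_0\|b\|_*$ the right side has Lipschitz constant at most $K\delta$. For small $\delta$ the contraction principle gives a solution in this ball.

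Now $(I+Y)^{-1}\cC$ is a measurable conjugacy for the block diagonal cocycle $A(I+Z)$. The $C^0$ norms of $Y$ and $Z$ are at most $K\delta$, and their $C^\beta$ norms are at most $K_M\|B-A\|_{C^\beta}$. So it suffices to prove the theorem when $B$ is block diagonal, with blocks satisfying
\begin{equation}\label{blocks}
\|B_i(x)^{\pm1}\|\le\rho_i^{\pm1}e^{\epsilon}.
\end{equation}

In this case $\cC$ is block diagonal as well. Indeed, $\cC_{ij}(Ax)=B_i(x)\,\cC_{ij}(x)A_j^{-1}$. If $i\ne j$, then by \eqref{blocks} one of the functions $\|\cC_{ij}\|$ and $\|\cC_{ij}\circ A\|$ is at most $\theta$ times the other, with a constant $\theta<1$. They have the same distribution, so they vanish almost everywhere.

\subsection{Invariance under holonomies}
We use the standard holonomies of a cocycle \cite{BGV,V}. For $v\in E^s$ let
$$
\cH_v(x)=\lim_{n\to\infty}(B^n_{x+v})^{-1}B^n_x .
$$
Consecutive terms of this sequence differ by
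$$
(B^{n+1}_{x+v})^{-1}\big[B(A^nx)-B(A^nx+A^nv)\big]B^n_x .
$$
By \eqref{blocks}, applied block by block, this has norm at most $K[B]_\beta\,(e^{2\epsilon}\lambda^{-\beta})^n|v|^\beta$. Hence the limit exists and satisfies
\begin{equation}\label{hol}
\|\cH_v(x)-I\|\le K[B]_\beta|v|^\beta,\qquad
\cH_{Av}(Ax)=B(x+v)\,\cH_v(x)\,B(x)^{-1}.
\end{equation}

\begin{lemma}\label{inv}
For each $v\in E^s$ we have $\cC(x+v)=\cH_v(x)\,\cC(x)$ for a.e.\ $x$.
\end{lemma}

\begin{proof}
Consider the block diagonal matrix function
$$
\Phi_v(x)=\cC(x+v)^{-1}\cH_v(x)\,\cC(x)-I .
$$
By \eqref{coc} and \eqref{hol}, $A^n\Phi_v(x)A^{-n}=\Phi_{A^nv}(A^nx)$ for a.e.\ $x$. Translation is continuous in measure on measurable functions, so $\Phi_w\to0$ in measure as $w\to0$ in $E^s$. Since $A$ preserves $\mu$, it follows that $A^n\Phi_vA^{-n}\to0$ in measure, and hence almost everywhere along a subsequence.

On the space of block diagonal matrices, all eigenvalues of the operator $X\mapsto AXA^{-1}$ have modulus one. Take a complex basis in which this operator is upper triangular. If $X\ne0$, then its last nonzero coordinate keeps its modulus under iteration, so no subsequence of $A^nXA^{-n}$ tends to zero. Therefore $\Phi_v=0$ almost everywhere.
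\end{proof}

\subsection{H\"older continuity}
By Lemma \ref{inv} and \eqref{hol}, for each $v\in E^s$
$$
\|\cC(x+v)\,\cC(x)^{-1}-I\|\le K[B]_\beta|v|^\beta\qquad\text{for a.e. }x .
$$
Reversing time gives the same for $v\in E^u$. Writing $v=v^s+v^u$ and multiplying, we get this estimate, with a constant $K_M$, for all $v\in[-1,1]^N$ and likewise on any fixed bounded set. By Fubini's theorem, \eqref{cocest} holds for almost every pair $(x,y)$.

Fixing a typical $x$, and then a typical $y$, we see that $\cC$ and $\cC^{-1}$ are essentially bounded. Hence $\|\cC(y)-\cC(x)\|\le\mathrm{const}\cdot d(x,y)^\beta$ for almost every pair. The mollifications of $\cC$ are then uniformly $\beta$-H\"older, and they converge to a $\beta$-H\"older representative. It is invertible everywhere since $\cC^{-1}$ is essentially bounded. By continuity, it satisfies \eqref{coc} and \eqref{cocest} everywhere. \qed

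\section{Proof of Theorem \ref{low}}\label{prooflow}

\subsection{Proving that $H$ is a $C^{1+\beta}$ diffeomorphism}
We start with the change of variables formula.

\begin{lemma}\label{degree}
If $\Psi$ is a homeomorphism of $\T^N$ of class $W^{1,N}$, then $(\Psi^{-1})_*\mu=|\det D\Psi|\,\mu$.
\end{lemma}

\begin{proof}
For smooth maps $\Psi$ of $\T^N$ and continuous functions $\phi$ we have the degree formula
$$
\int(\phi\circ\Psi)\det D\Psi\,d\mu=\deg\Psi\int\phi\,d\mu .
$$
It extends to the given $\Psi$, because its mollifications converge uniformly and their Jacobians converge in $L^1$. Now $\deg\Psi=\pm1$, and $\phi\circ\Psi$ is an arbitrary continuous function. Hence $(\Psi^{-1})_*\mu=\pm(\det D\Psi)\,\mu$.
\end{proof}

Let $B=Df\circ G$. By Lemma \ref{holder}, $B$ is $\gamma\beta$-H\"older. We take $\delta$ so small that $f$ is Anosov and Theorem \ref{cocthm} applies with both exponents $\gamma\beta$ and $\beta$.

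\smallskip
\emph{Suppose that $G\in W^{1,N}$.} Differentiating \eqref{lift} shows that $\cC=DG$ satisfies \eqref{coc}. The set where $DG$ is invertible is therefore $A$-invariant modulo null sets. It has positive measure by Lemma \ref{degree}, and so full measure by ergodicity of $A$. By Theorem \ref{cocthm}, the weak derivative $DG$ has a continuous invertible representative. Thus $G$ is a $C^1$ diffeomorphism.

\smallskip
\emph{Suppose that $H\in W^{1,N}$.} By Lemma \ref{degree}, the $f$-invariant measure $\tilde\mu=G_*\mu$ equals $|\det DH|\,\mu$. So at $\tilde\mu$-a.e.\ point $DH$ is invertible and satisfies $(DH\circ f)\,Df=A\,DH$. This means that $\cC=(DH\circ G)^{-1}$ is defined $\mu$-a.e.\ and satisfies \eqref{coc}. By Theorem \ref{cocthm}, there is a continuous map $Q:\T^N\to GL(N,\R)$ such that
$$
DH=Q\quad\tilde\mu\text{-a.e.}\qquad\text{and}\qquad(Q\circ f)\,Df=A\,Q\quad\text{everywhere}.
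$$
Taking determinants, we see that $f$ preserves $\nu=|\det Q|\,\mu$. This measure is ergodic by Anosov's theorem, so the invariant measure $\tilde\mu\ll\nu$ is a multiple of $\nu$. Hence $DH=Q$ holds $\mu$-a.e., and $H$ is a $C^1$ diffeomorphism.

\smallskip
In both cases $G$ is now a $C^1$ diffeomorphism, so $B$ is $\beta$-H\"older. By Theorem \ref{cocthm} again, $DG$ is $\beta$-H\"older. Thus $G$ and $H$ are $C^{1+\beta}$.

\subsection{Estimating $\|H-I\|_{C^{1+\beta}}$}
This subsection is not needed for Theorem \ref{main}. Let $\eta=\|f-A\|_{C^{1+\beta}}\le1$. The conjugacy close to the identity is $H=I+h$, where $h$ is the continuous solution of $Ah-h\circ f=f-A$. Solving by geometric series in $E^s$ and $E^u$ gives $\|h\|_{C^0}\le K\eta$. Hence $\omega(1)\le K$ in Lemma \ref{holder}, and $\|B-A\|_{C^{\gamma\beta}}\le K\eta$. By \eqref{cocest},
$$
\|DG(y)\,DH(z)-I\|\le K\eta\qquad\text{for all }y,z .
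$$
Both $DG$ and $DH$ have mean $I$. Integrating in $y$, or in $z$, gives $\|DH-I\|_{C^0}\le K\eta$ and $\|DG-I\|_{C^0}\le K\eta$. In particular $\|B-A\|_{C^\beta}\le K\eta$. Now \eqref{cocest} with exponent $\beta$ gives $\|DH(z')^{-1}DH(z)-I\|\le K\eta\,d(z,z')^\beta$, and \eqref{normest} follows. \qed

\begin{remark}
In \cite[Theorem 1.1]{KSW23} the constants $\delta$ and $K$ are stated to be uniform as $\beta\to0$, and \eqref{normest} is stated without the restriction $\eta\le1$. We do not claim these refinements. They have no bearing on Theorem \ref{main}, which uses one fixed $\beta$ and does not use \eqref{normest}.
\end{remark}

\section{Linearized equation for finite differences}\label{linearized}

In this section and the next, $f$ is $C^\infty$ and $G$ is a $C^{1+\alpha}$ diffeomorphism, $0<\alpha<1$. Closeness of $f$ to $A$ plays no role. Constants may depend on $f$, $G$, and the orders of regularity, but not on points or vectors.

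Fix $E=E^j$ and a non-integer $r>1$. Recall that $g$ is the periodic part of $G$. We say that $G$ is \emph{$C^r$ along $E$} if the functions $\tau\mapsto g(x+\tau u)$, where $x\in\T^N$ and $u\in E$ is a unit vector, form a bounded set in $C^r(\R)$. For $m\ge2$ we have $\Delta^m_vG=\Delta^m_vg$. So, by \eqref{zyg}, for any integer $m>r$
\begin{equation}\label{char}
G\text{ is $C^r$ along }E\iff\|\Delta_v^mG\|_{C^0}\le K|v|^r\ \text{ for all }v\in E .
\end{equation}

\begin{lemma}\label{lin}
Suppose that $G$ is $C^r$ along $E$. Fix an integer $m>r+1$ and let
$$
W(x,v)=DG(x)^{-1}\Delta_v^mG(x),\qquad x\in\T^N,\ v\in E .
$$
Then $W$ is bounded and continuous, and for all $x\in\T^N$, $v\in E$, and $w\in\R^N$
\begin{itemize}
\item[\bf(i)] $|W(Ax,Av)-AW(x,v)|\le K\min(1,|v|^{r+1})$;
\smallskip
\item[\bf(ii)] $|W(x+w,v)-W(x,v)|\le K\big(|w|^\alpha|v|^r+|w|\,|v|^\alpha\big)$;
\smallskip
\item[\bf(iii)] $\big|\int W(x,v)\,d\mu(x)\big|\le K|v|^{r+\alpha}$.
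\end{itemize}
\end{lemma}

\begin{proof}
Boundedness and continuity follow from $\Delta^m_vG=\Delta^m_vg$.

\smallskip
{\bf(i)} Since $W$ is bounded, we may assume that $v=tu$ with $|u|=1$ and $0<t\le1$. For $0\le\tau\le m$ write
$$
G(x+\tau u)=P(\tau)+e(\tau),\qquad|e(\tau)|\le K\tau^r,
$$
where $P$ is the Taylor polynomial of degree $\lfloor r\rfloor$ at $\tau=0$. The segment from $P(\tau)$ to $P(\tau)+e(\tau)$ lies within $K\tau$ of $G(x)$, and $DF$ is Lipschitz. Hence
$$
F(G(x+\tau u))=F(P(\tau))+DF(G(x))\,e(\tau)+O(\tau^{r+1}).
$$
Apply $\Delta_t^m$ in the variable $\tau$ at $\tau=0$. The derivatives of $F$ and the nonconstant coefficients of $P$ are uniformly bounded, so $\Delta_t^m(F\circ P)(0)=O(t^m)$. Also $\Delta_t^mP=0$, so $\Delta_t^me(0)=\Delta_v^mG(x)$. Using \eqref{lift} we obtain
$$
(\Delta_{Av}^mG)(Ax)=\Delta_v^m(F\circ G)(x)=DF(G(x))\,\Delta_v^mG(x)+O(t^{r+1}).
$$
Multiply by $DG(Ax)^{-1}$. The claim follows because the derivative of \eqref{lift} gives $DG(Ax)^{-1}DF(G(x))=A\,DG(x)^{-1}$.

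\smallskip
{\bf(ii)} The factor $(DG)^{-1}$ is bounded and $\alpha$-H\"older. The factor $\Delta_v^mG$ is bounded by $K|v|^r$, and its Lipschitz constant is at most $\|\Delta_v^mDG\|_{C^0}\le K|v|^\alpha$.

\smallskip
{\bf(iii)} By translation invariance of $\mu$, one difference can be moved to the first factor:
$$
\int W(x,v)\,d\mu(x)=\int\Delta_{-v}\big((DG)^{-1}\big)\,\Delta_v^{m-1}G\;d\mu .
$$
The first factor is $O(|v|^\alpha)$. The second is $O(|v|^r)$ by \eqref{char}, since $m-1>r$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

\subsection{Inductive step}

\begin{proposition}\label{step}
Assume \eqref{D}. If $G$ is $C^r$ along $E^j$ for a non-integer $r>1$, then it is $C^{r'}$ along $E^j$ for some non-integer $r'>r+\alpha/2$.
\end{proposition}

\begin{proof}
Replacing $A$ and $f$ by their inverses changes neither $G$ nor condition \eqref{D}. So we may assume that $\rho:=\rho_j>1$. Choose a non-integer $r'\in(r+\alpha/2,\,r+\alpha)$ such that $\rho^{r'}\ne\rho_i$ for all $i$. Let $W$ be as in Lemma \ref{lin}, and let $W_i$ be its component in $E^i$. Since $\Delta^m_vG=DG\cdot W$ and $m>r'$, by \eqref{char} it suffices to prove that
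\begin{equation}\label{goal}
|W_i(x,v)|\le K|v|^{r'}\qquad\text{for all $i$, $x\in\T^N$, and $v\in E^j$}.
\end{equation}

Fix $i$ and $v$, and consider the continuous functions on $\T^N$
$$
\psi_n(x)=A_i^{-n}\,W_i(A^nx,A^nv),\qquad n\in\Z .
$$
Thus $\psi_0=W_i(\cdot,v)$. As $r'<r+1$, Lemma \ref{lin}(i) and \eqref{jordan} give
\begin{equation}\label{incr}
\|\psi_{n+1}-\psi_n\|_{C^0}\le K\|A_i^{-n-1}\|\,|A^nv|^{r'}\le p(n)\,(\rho^{r'}/\rho_i)^n\,|v|^{r'}.
\end{equation}

\emph{Case 1: $\rho_i>\rho^{r'}$.} Since $W$ is bounded and $\rho_i>1$, we have $\psi_n\to0$ as $n\to+\infty$. Summing \eqref{incr} over $n\ge0$ gives \eqref{goal}.

\smallskip
\emph{Case 2: $\rho_i<\rho^{r'}$.} Now \eqref{incr} is summable over $n<0$. Hence, as $n\to+\infty$, the functions $\psi_{-n}$ converge uniformly to a continuous function $\psi$, and $\|\psi_0-\psi\|_{C^0}\le K|v|^{r'}$. It remains to show that $\psi=0$.

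Let $w\in E^L$. By Lemma \ref{lin}(ii) and \eqref{jordan},
$$
|\psi_{-n}(x+w)-\psi_{-n}(x)|\le
p(n)\left[\Big(\frac{\rho_i}{\rho_L^{\alpha}\,\rho^{r}}\Big)^{n}|w|^\alpha|v|^r
+\Big(\frac{\rho_i}{\rho_L\,\rho^{\alpha}}\Big)^{n}|w|\,|v|^\alpha\right].
$$
Both ratios are less than one, because
$$
\rho_i<\rho^{r+\alpha}\le\rho_L^\alpha\,\rho^r\qquad\text{and}\qquad\rho_i\le\rho_L<\rho_L\,\rho^\alpha .
$$
Therefore $\psi(x+w)=\psi(x)$ for all $w\in E^L$, and $\psi$ is constant by \eqref{D}. This is the only use of irreducibility. Finally, $A$ preserves $\mu$, so Lemma \ref{lin}(iii) gives
$$
\Big|\int\psi_{-n}\,d\mu\Big|\le p(n)\,(\rho_i/\rho^{r+\alpha})^n\,|v|^{r+\alpha}\longrightarrow0 .
$$
Thus the constant $\psi$ is zero.
\end{proof}

\subsection{Completion of the proof}
Apply Theorem \ref{low} with $\beta=\alpha=\beta_0/2$. It shows that for any conjugacy $H$, the map $G=H^{-1}$ is a $C^{1+\alpha}$ diffeomorphism. In particular, $G$ is $C^{1+\alpha}$ along each $E^j$. By repeated use of Proposition \ref{step}, it is $C^r$ along each $E^j$ for arbitrarily large $r$.

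Take a basis $u_1,\dots,u_N$ of $\R^N$ consisting of vectors from the subspaces $E^j$. For every $m$ we have $\|\Delta^m_{tu_l}g\|_{C^0}\le K_m|t|^m$. Taking Fourier coefficients, dividing by $|t|^m$, and letting $t\to0$, we obtain
$$
|2\pi\,k\cdot u_l|^m\,|\hat g_k|\le K_m\qquad\text{for all }k\in\Z^N\text{ and }l=1,\dots,N .
$$
Since $\max_l|k\cdot u_l|$ is comparable to $|k|$, the coefficients $\hat g_k$ decay faster than any power of $|k|$. So $G$ is $C^\infty$. Its derivative is invertible, and hence $H$ is $C^\infty$ as well. \qed

\subsection{Proof of Corollary \ref{global}}
Let $H_0$ be a $C^\infty$ diffeomorphism sufficiently $C^1$ close to $H$. Then $H_0\circ f\circ H_0^{-1}$ is a $C^\infty$ diffeomorphism which is $C^1$ close to $A$, and it is conjugate to $A$ by the $C^1$ map $H\circ H_0^{-1}$. By Theorem \ref{main} this map is $C^\infty$, and hence so is $H$. \qed

\end{document}
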